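\documentclass[11pt,reqno]{amsart}
\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\frakG}{\mathfrak{G}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
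\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\discr}{\operatorname{discr}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Periods and Picard lattices of Humbert sextic K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Degtyarev, Dolgachev, and Kond\=o computed the Picard and transcendental
lattices of a smooth hyperplane section of the Humbert cubic line complex
with Picard number $15$. We treat all irreducible sections, smooth or not
and of any Picard number. We prove that the period map identifies their
parameter space with the complement of sixteen disjoint divisors in a
five-dimensional modular variety, and we invert it by six explicit modular
forms of weight one. This determines exactly which lattices occur. We also
find the K3 surfaces on the sixteen divisors and locate the desmic quartics
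among them.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{desmic system} is a triple of tetrahedra in $\bbP^3$ whose quartic
equations are linearly dependent. The lines on the quadrics through the
vertices of two of the tetrahedra form a cubic line complex
$\frakG\subset\bbP^5$, discovered by Humbert~\cite{Humbert}. It is a threefold
of degree six with $34$ nodes and $24$ planes, see~\cite{DK}. Its smooth
hyperplane sections, the \emph{Humbert sextics}, were introduced by Degtyarev,
Dolgachev, and Kond\=o~\cite{DDK}. They proved that, if such a surface has
Picard number $15$, then its Picard lattice is the lattice $S$ spanned by
its $24$ lines, and they computed the transcendental lattice~$T$, see
Theorem~\ref{th.DDK}. Later, Degtyarev and Rams~\cite{DR} stratified the
Humbert sextics by their configurations of lines.

Here we drop the assumptions on the Picard number and on smoothness. We first
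show that every irreducible hyperplane section of $\frakG$ is a K3 surface with
at worst rational double points (Proposition~\ref{prop.sing}). Our main result,
Theorem~\ref{th.main}, says that the period map is an \emph{isomorphism} from
the space of irreducible sections onto the complement, in the modular variety
of $T$, of the hyperplanes $t^\perp$ with $t\in T^\vee$, $t^2=-\frac3{16}$. The
smooth sections correspond to the complement of the hyperplanes $t^\perp$
with $t$ in the set
\begin{equation}\label{eq.Delta}
\begin{split}
\Delta={}&\bigl\{t\in T^\vee\bigm|t^2=-\tfrac3{16}\text{ or }t^2=-\tfrac{11}{16}\bigr\}
\cup\bigl\{t\in T\bigm|t^2=-2\bigr\}\\
&\cup\bigl\{t\in T^\vee\smallsetminus(T+2T^\vee)\bigm|t^2=-\tfrac34\bigr\}.
\end{split}
\end{equation}
Thus, the transcendental lattices of Humbert sextics are exactly the
primitive sublattices of $T$ of signature $(2,*)$ that are orthogonal to no
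vector of $\Delta$ (Corollary~\ref{cor.lattices}). The inverse of the period map
is explicit: the six coefficients of the hyperplane are modular forms of weight
one, lifted from quotients of unary theta series, see \S\ref{s.forms} and
Proposition~\ref{prop.g}.

The periods that are missed belong to explicit limits of hyperplane sections,
so we obtain equations for \emph{all} K3 surfaces whose Picard lattice contains
$S$ primitively (Corollary~\ref{cor.all}). In \cite[\S4.2]{DDK} it was
predicted that the closure of the Humbert family contains a one-parameter
family of surfaces birational to desmic quartics. We write this family down,
and we show that a very general desmic quartic is not birational to any
actual hyperplane section (Theorem~\ref{th.desmic}).

A classical model for such results is Matsumoto's inversion of the period map
for six lines in the plane~\cite{Matsumoto}. The use of Borcherds' additive
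lifts~\cite{Borcherds} as coordinates on a moduli space follows Allcock and
Freitag~\cite{AF}. Modular forms with poles on an arrangement are due to
Looijenga~\cite{Looijenga}. Wang and Williams~\cite{WW} constructed many free
algebras of such forms, some with a generator of weight one, for lattices
containing two unimodular hyperbolic planes; our lattice $T$ is not of this
kind. The ground field is~$\C$.

\section{Hyperplane sections of the Humbert complex}\label{s.sections}
In this section, we choose convenient coordinates and find the sections with
bad singularities.

\subsection{Equation and lines}
After a rescaling of the $y_r$, the equations of $\frakG$ given in
\cite[\S2.2]{DDK} become
\[
x_1^2+x_2^2+x_3^2=y_1^2+y_2^2+y_3^2,\qquad x_1x_2x_3=y_1y_2y_3
\]
in $\bbP(V)$, $V=\C^6$. Put
\[
u=(x_1-x_2-x_3,\ -x_1+x_2-x_3,\ -x_1-x_2+x_3,\ x_1+x_2+x_3),
\]
and define $v$ in the same way in terms of $y$. If $p_k$ is the $k$-th power
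sum, then $p_1(u)=p_1(v)=0$, and $\frakG$ is given by
\[
Q:=p_2(u)-p_2(v)=0,\qquad C:=p_3(u)-p_3(v)=0.
\]
In other words, the monic quartic polynomials with roots $u_i$ and $v_i$ differ
by a constant. The group $\frakS_4\times\frakS_4$ acts by permuting the
coordinates. The singular points of $\frakG$ are those at which the eight
coordinates take only two values; they are ordinary double points~\cite{DK}.
The $24$ planes are $\{v_{\sigma(i)}=u_i\text{ for all }i\}$,
$\sigma\in\frakS_4$. The planes indexed by $\sigma\ne\tau$ meet along a line
through a node if $\sigma^{-1}\tau$ is a transposition, and at most at a node
otherwise.

For a nonzero linear form $R\in V^\vee$, let $X_R=\frakG\cap\{R=0\}$, and let
$H$ be the hyperplane class. If $X_R$ is smooth, it avoids the nodes, and the
planes cut out $24$ lines $L_\sigma$. Two of them meet if and only if
$\sigma^{-1}\tau$ is a transposition. The divisor of $u_i-v_j$ on $X_R$ is
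$\sum_{\sigma(i)=j}L_\sigma$.

\subsection{Singular sections}
Let $\cB\subset V^\vee$ be the set of forms vanishing on one of the $24$ planes
or on one of the nine quadric surfaces $\frakG\cap\{x_r=y_s=0\}$. It is the cone
over $24$ planes and nine lines in $\bbP(V^\vee)$. Put
$\cU=V^\vee\smallsetminus\cB$.

\begin{proposition}\label{prop.sing}
Every section $X_R$ is reduced. It is reducible if $R\in\cB$. If $R\in\cU$, it is
irreducible and has only singular points of types $A_n$ and~$D_4$.
\end{proposition}

\begin{proof}
Write $z=(u,v)\in\C^8$, multiply vectors coordinatewise, and put
$(w,w')=\sum\epsilon_iw_iw_i'$, where $\epsilon=(1,1,1,1,-1,-1,-1,-1)$. Then
$\frakG$ is the set of nonconstant solutions of $(1,z)=(1,z^2)=(1,z^3)=0$, modulo
scaling and adding constants. We have $R=(c,z)$, where $(c,1)=0$ and $c$ is
defined up to adding a constant. We claim that
\begin{equation}\label{eq.pairs}
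\text{$R\in\cB$ if the $c_i$ can be split into four pairs of equal numbers.}
\end{equation}
Indeed, if no pair mixes the two halves of $c$, then $R$ involves only one $x_r$
and one~$y_s$. Otherwise two or four pairs are mixed, and $(c,1)=0$ shows that
the second half is a permutation of the first. Then $R$ vanishes on a plane.

A smooth point $z$ of $\frakG$ is singular on $X_R$ if and only if
$c\in\la1,z,z^2\ra$. For a suitable representative $z$, this means that $z=c$, or
that $z_i^2=c_i+s$ for all $i$ and some $s\in\C$. Hence the singular locus has
dimension at most one, and the complete intersection $X_R$ is reduced. If the
singular locus is infinite, then $\sum\pm\sqrt{c_i+s}$ vanishes identically for
some choice of branches. The functions $\sqrt{c+s}$ with distinct constants $c$
are linearly independent, so $R\in\cB$ by~\eqref{eq.pairs}. Sections with
$R\in\cB$ are clearly reducible. For $R\in\cU$, the surface is normal and hence
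irreducible. It remains to examine a singular point $z$ in this case.

\smallskip
\underline{Case 1}: $z$ is a node of $\frakG$.

\smallskip
The tangent hyperplane to $\{Q=0\}$ at $z$ has $c=z$ and belongs to $\cB$. So
$\{R=0\}$ is transversal to this quadric, and $z\in X_R$ is an isolated
hypersurface singularity whose quadratic part has rank at least two. It is of
type~$A_n$.

\smallskip
\underline{Case 2}: $z$ is a smooth point of $\frakG$.

\smallskip
We may assume that $c=z$ or $c=z^2$. The tangent space of $\frakG$ is
$W/\la1,z\ra$, where $W=\la1,z,z^2\ra^\perp$. For $z+w\in\frakG$, the equations
give, respectively,
\[
R(z+w)=-\tfrac12(w,w),\qquad R(z+w)=-(zw,w)-\tfrac13(1,w^3).
\]
The kernel of the Hessian on $W$ is therefore defined by $w\in\la1,z,z^2\ra$,
respectively by $zw\in\la1,z,z^2\ra$. If $c=z$, or if no $z_i$ vanishes, the
singularity has corank at most one and is of type $A_n$.

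Suppose that $c=z^2$ and $I=\{i\mid z_i=0\}$ is nonempty. Modulo $\la1,z\ra$, the
kernel consists of the vectors $w$ supported on $I$ with $(1,w)=0$. If $|I|\le2$,
we get $A_n$ again. If $|I|=3$, the cubic term of $R$ on this kernel is
$-\prod_{i\in I}\epsilon_iw_i$. It has three distinct factors, so the type is
$D_4$. If $|I|\ge4$, discard four zero coordinates. The other four numbers
$\epsilon_iz_i$ satisfy $p_1=p_3=0$, so they form two pairs of opposite numbers.
This contradicts $R\in\cU$ by~\eqref{eq.pairs}.
\end{proof}

\section{The lattices}\label{s.lattices}
In this section, we recall the lattices $S$ and $T$ and explain where the set
$\Delta$ comes from.

\subsection{The transcendental lattice}
Let $S$ be the lattice spanned by the lines $L_\sigma$ on a smooth section.

\begin{theorem}[{\cite[\S4]{DDK}}]\label{th.DDK}
The lattice $S$ has rank $15$. A Humbert sextic with Picard number $15$ has Picard
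lattice $S$ and transcendental lattice
\[
T=U(2)\oplus U(2)\oplus N,\qquad
N=\begin{bmatrix}-2&1&0\\1&-2&-1\\0&-1&-6\end{bmatrix}.
\]
\end{theorem}

Such sextics exist; this also follows from Lemma~\ref{lem.inj}, whose proof uses
only the rank of~$S$. Fix one of them and let $\Lambda\supset S\oplus T$ be its
second cohomology lattice. Let $\cA$ be the connected component of
\[
\{\omega\in T\otimes\C\mid\omega^2=0,\ \omega\cdot\bar\omega>0\}
\]
containing its periods. Let $\Gamma$ be the group of isometries of $T$ that
preserve $\cA$ and act trivially on $\discr T=T^\vee/T$. Put
\[
\cH=\bigcup_{t\in T^\vee,\ t^2=-3/16}t^\perp\ \subset\ \cA.
\]

Let $e,f$ be a standard basis of the first summand $U(2)$, and let
$\alpha_1,\alpha_2,\alpha_3$ be the given basis of~$N$. Let $\gamma$ be the third
vector of the dual basis of $N^\vee$. Then $\gamma^2=-\frac3{16}$ and
\[
\discr T=\cE\oplus(\Z/16)\gamma,\qquad\cE=\discr\bigl(U(2)\oplus U(2)\bigr)\cong(\Z/2)^4.
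\]
Ten elements of $\cE$ have square $0\bmod2$. The other six have square $1\bmod 2$.
They are the nonzero elements $\xi_1,\xi_2,\xi_3$ and $\xi_4,\xi_5,\xi_6$ of two
orthogonal planes.

We will use the following case of \cite[Theorem 1.14.2]{Nikulin}. Suppose that the
rank of an indefinite even lattice exceeds by at least two the number of
generators of its discriminant group. Then the lattice is determined by its
signature and discriminant form, and every automorphism of this form is induced
by an isometry. This applies to~$T$. Note also that the reflection in the vector
$e+f+\alpha_1\in\gamma^\perp$, of square~$2$, acts trivially on $\discr T$ and
interchanges $\cA$ with its conjugate.

\begin{lemma}\label{lem.H}
Consider the vectors $t\in T^\vee$ with $t^2=-\frac3{16}$.
\begin{enumerate}
\item Their classes are $\eta\pm\gamma$ for $\eta\in\cE$ of even square and
$\eta\pm7\gamma$ for $\eta\in\cE$ of odd square.
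\item The hyperplanes $t^\perp,t'^\perp\subset\cA$ are disjoint unless $t'=\pm t$.
\item Vectors in the same class are $\Gamma$-equivalent.
\end{enumerate}
Hence $\cH/\Gamma$ consists of sixteen disjoint irreducible divisors.
\end{lemma}

\begin{proof}
(1) The listed classes are all the classes of square $-\frac3{16}\bmod2$. They
occur because $\gamma$ itself does, and a nonzero $\eta\in\cE$ has
representatives of every integer square of the right parity.

(2) By (1), $t\cdot t'\equiv\pm\frac3{16}\bmod\frac12$. So
$|t\cdot t'|\ge\frac3{16}$, and $t,t'$ cannot span a negative definite plane.

(3) The vector $t$ is primitive in $T^\vee$, and $r=16t$ is primitive in $T$. Put
$T_0=T\cap t^\perp$. As $r\cdot t=-3$, the sublattice $T_0\oplus\Z r$ has index
three in $T$. Therefore the $3$-part of $\discr T_0$ is glued to that of
$\discr\Z r$, and its $2$-part is the orthogonal complement of $t$ in $\discr T$.
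The latter projects isometrically onto $\cE$. Nikulin's theorem applies to $T_0$
and gives $T_0\cong T\cap\gamma^\perp$.

If $t'$ is in the class of $t$, this description identifies $\discr T_0$ with
$\discr T_0'$. The identification is induced by an isometry $T_0\to T_0'$.
Together with $r\mapsto r'$, it defines an isometry of $T$ that is trivial on
$\discr T$. If necessary, we compose it with the reflection in a vector of square
$2$ in $T_0$ to make it preserve~$\cA$.
\end{proof}

\subsection{Roots orthogonal to the polarization}

\begin{lemma}\label{lem.short}
The nonzero vectors $s\in S^\vee$ with $s\cdot H=0$ and $s^2>-2$ are
\begin{itemize}
\item $36$ vectors of square $-\frac54$, none of which lies in $S+2S^\vee$;
\item $32$ vectors of square $-\frac{21}{16}$, forming one orbit of
$\frakS_4\times\frakS_4\times\{\pm1\}$;
\item $288$ vectors of square $-\frac{29}{16}$.
\end{itemize}
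\end{lemma}

\begin{proof}
The Gram matrix of the lines acts on $\Q[\frakS_4]$ as the sum of all
transpositions minus~$2$. Its eigenvalues on the isotypic components of the
partitions $(4)$, $(3,1)$, $(2,2)$, $(2,1,1)$, $(1^4)$ are $4,0,-2,-4,-8$. Thus
$s(\sigma)=s\cdot L_\sigma$ identifies $S^\vee$ with the integer valued functions
on $\frakS_4$ orthogonal to the matrix coefficients of the standard
representation.

In the coordinates $x_r$, an element $\sigma$ is a signed permutation matrix,
given by $\pi\in\frakS_3$ and signs $\epsilon_r$ at the places $(r,\pi(r))$, with
$\epsilon_1\epsilon_2\epsilon_3=1$. The orthogonality means that
\[
s(\sigma)=\frac14\Bigl(n_\pi+\sgn\pi\sum_{r=1}^3\epsilon_rm_{r,\pi(r)}\Bigr)
\]
for six numbers $n_\pi$ and nine numbers $m_{rr'}$. This function is integer
valued if and only if all fifteen numbers are integers of the same parity and
\begin{equation}\label{eq.mod4}
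n_\pi+\sgn\pi\sum_rm_{r,\pi(r)}\equiv0\bmod4\quad\text{for all }\pi.
\end{equation}
We regard the $\pi$ as the vertices of a graph $K(3,3)$, in which the edge
$(r,r')$ joins the two permutations with $\pi(r)=r'$. The condition $s\cdot H=0$
reads $\sum n_\pi=0$. Assuming it, and letting $k$ be the sum of the $n_\pi$ over
even $\pi$, we obtain from the eigenvalues
\[
-s^2=\frac18\sum m_{rr'}^2+\nu,\qquad
\nu=\frac18\sum n_\pi^2-\frac{k^2}{16}\ge\frac{k^2}{48}.
\]

\smallskip
\underline{Case 1}: all fifteen numbers are odd.

\smallskip
We need $\nu<\frac78$. The minimum of $\nu$ is $\frac{11}{16}$, $\frac3{16}$,
$\frac{19}{16}$ for $|k|=1,3,5$, and $\nu>1$ for $|k|\ge7$. For fixed $k$, an
entry other than $\pm1$ adds at least $1$ to $-s^2$. Hence all entries are $\pm1$.
Now \eqref{eq.mod4} reads $\prod_rm_{r,\pi(r)}=n_\pi\sgn\pi$. The product of the six
right-hand sides is $1$, and $K(3,3)$ has first Betti number $4$, so there are $16$
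solutions $m$ for each~$n$. Two choices of $n$ have $|k|=3$ and give
$s^2=-\frac{21}{16}$. The other $18$ give $s^2=-\frac{29}{16}$. The former $32$
vectors are the functions equal to $\pm\sgn\sigma$ on a set $\{\sigma(i)=j\}$ and
to zero elsewhere, so they form one orbit.

\smallskip
\underline{Case 2}: $m=2m'$ and $n=2n'$.

\smallskip
Here $-s^2=\frac12\sum m'^2+\nu$, and \eqref{eq.mod4} says that $n'$ is the boundary
of $m'$ modulo~$2$. If $n'=0$, then $m'\ne0$ is a cycle modulo $2$, so
$\sum m'^2\ge4$ and $-s^2\ge2$. Let $n'\ne0$. If $k/2$ is even, then $\nu\in\Z$. If
$k/2$ is odd, then $\nu\in\frac34+\Z$ and $m'\ne0$. In both cases we need $\nu\le1$.
Up to sign and symmetry, this leaves the following four values of $n'$:
\[
(1,0,0;-1,0,0),\ \ (1,1,1;-1,-1,-1),\ \ (1,-1,0;0,0,0),\ \ (1,1,0;-1,-1,0).
\]
They have $\nu=\frac34,\frac34,1,1$ and force $\sum m'^2\ge1,3,2,2$, respectively.
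Only the first is possible, with $m'$ equal to $\pm1$ on the edge joining the two
vertices and to zero elsewhere. This gives $9\cdot2\cdot2$ vectors $s$ of square
$-\frac54$.

Given such an $s$, define $b\in S^\vee$ by $n=0$, with $m=2$ on a $4$-cycle through
this edge and $m=0$ elsewhere. The parity condition gives
$b\cdot S^\vee\subset\frac12\Z$. As $b\cdot s=\pm\frac12$, we have
$s\notin S+2S^\vee$.
\end{proof}

\begin{proposition}\label{prop.roots}
Let $\omega\in\cA$. There is a vector $\delta\in\Lambda$ with $\delta^2=-2$ and
$\delta\cdot H=\delta\cdot\omega=0$ if and only if $\omega$ is orthogonal to a
vector of the set $\Delta$ in~\eqref{eq.Delta}. If $\omega\in\cH$, there are at
least nine such $\delta$.
\end{proposition}

\begin{proof}
The lattice $\Lambda$ consists of the sums $s+t$, $s\in S^\vee$, $t\in T^\vee$,
whose classes correspond under an anti-isometry $\discr S\to\discr T$. Since $H$
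is ample on a smooth section, $S\cap H^\perp$ has no vectors of square $-2$. So if
$\delta=s+t$ is as in the statement, then $t\ne0$, and $t\cdot\omega=0$ gives
$t^2<0$. Thus $s=0$ or $s$ is as in Lemma~\ref{lem.short}, and $t\in\Delta$.

For the converse, we count classes. In $\discr T$ there are $32$ classes of square
$-\frac3{16}$. Multiplication by $5$ maps them bijectively to the classes of square
$-\frac{11}{16}$. The classes of square $-\frac34$ outside $2\discr T$ are
$\eta\pm2\gamma$ and $\eta\pm6\gamma$ with $\eta\ne0$ of even square; there are $36$
of them.

Suppose that $s\ne s'$ are vectors from Lemma~\ref{lem.short} in the same class,
both of square $-\frac54$ or both of square $-\frac{21}{16}$. Then $(s-s')^2$ is an
even integer between $-\frac{21}4$ and $-4$, so it is $-4$. In the first case
$(s+s')^2=-1$. In the second case $(s+s')^2=-\frac54$ and $s+s'\in S+2S^\vee$. Both
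contradict the lemma. Hence these $36+32$ vectors represent all the required
classes. It follows that $\frakS_4\times\frakS_4\times\{\pm1\}$ is transitive on the
classes of square $-\frac{11}{16}$, and therefore on those of square $-\frac3{16}$.
Each of the latter is thus matched by $288/32=9$ vectors $s$. So every $t\in\Delta$
can be completed to a root $s+t\in\Lambda\cap H^\perp$, and this can be done in nine
ways if $t^2=-\frac3{16}$.
\end{proof}

\section{The period map}\label{s.period}
Fix a volume form on $V$ and let $\Omega$ be its contraction with the Euler field.
The residue $\omega_R$ of $\Omega/(QCR)$ generates the dualizing sheaf of $X_R$, and
$\omega_{\lambda R}=\lambda^{-1}\omega_R$. If $X_R$ is smooth, parallel transport
gives an isometry $H^2(X_R,\Z)\to\Lambda$ that respects the labelled lines and takes
$\omega_R$ into $\cA$. Two such isometries differ by an element of $\Gamma$. We
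obtain a point $\per(R)\in\cA/\Gamma$ depending holomorphically on~$R$.

\begin{lemma}\label{lem.inj}
Near a general $R$, a lift of $\per$ to $\cA$ is injective. Hence the image of
$\per$ contains a nonempty open set.
\end{lemma}

\begin{proof}
If $R$ and $R'$ have the same image, the Torelli theorem
\cite[Chapter 7]{Huybrechts} gives a projective isomorphism
$\varphi\colon X_R\to X_{R'}$ preserving each $L_\sigma$. The forms
$\ell_{ij}=u_i-v_j$ are determined up to scalars by their divisors, so
$\varphi^*\ell_{ij}=\lambda_{ij}\ell_{ij}$. For general $R$ and $i\ne k$, $j\ne l$,
the only linear relation among the restrictions of
$\ell_{ij},\ell_{il},\ell_{kj},\ell_{kl}$ to $\{R=0\}$ is
$\ell_{ij}-\ell_{il}-\ell_{kj}+\ell_{kl}=0$. Therefore all $\lambda_{ij}$ are equal.
The $\ell_{ij}$ span $V^\vee$, so the two hyperplanes coincide, and $R=R'$ by
homogeneity. Finally, $\dim V^\vee=\dim\cA=6$.
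\end{proof}

The next lemma is standard; its second part is a form of Laufer's criterion for
rational singularities~\cite{Laufer}.

\begin{lemma}\label{lem.limit}
Let $Y_b\subset\bbP^4$ be a family of reduced surfaces, defined by a quadric and a
cubic depending holomorphically on a point $b$ of a connected complex manifold. Let
$\omega_b$ be the residue form. Suppose that, off a proper analytic subset, the family
$(Y_b,\omega_b)$ is a pull-back of the family of smooth pairs $(X_R,\omega_R)$.
\begin{enumerate}
\item The map $\per$ extends holomorphically to the set of $b$ for which $Y_b$ has at
worst rational double points. Its value is the class of $\omega_b$ on the minimal
resolution, under an isometry with $\Lambda$ taking the hyperplane class to~$H$.
\item If $b_0$ is not in this set, then $\per(b)\cdot\overline{\per(b)}\to\infty$ as
$b\to b_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
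(1) Locally, after a finite base change, the family has a simultaneous
resolution~\cite{Artin}. Its period map to $\cA$ is holomorphic. The induced map to
$\cA/\Gamma$ descends on a dense open set, hence everywhere, as the base is normal.

(2) A compact subset of the smooth locus of $Y_{b_0}$ deforms into the nearby fibers.
Hence
\[
\liminf_{b\to b_0}\int_{Y_b}\omega_b\wedge\bar\omega_b\ge
\int_{Y_{b_0}}\omega_{b_0}\wedge\bar\omega_{b_0}.
\]
If the right-hand side is finite, then $\omega_{b_0}$ extends holomorphically to a
resolution of $Y_{b_0}$. A generator of the dualizing sheaf has poles along the
conductor, so $Y_{b_0}$ is then normal. Its singularities are canonical, that is,
rational double points.
\end{proof}

By Proposition~\ref{prop.sing}, we now have a holomorphic map
$\per\colon\cU\to\cA/\Gamma$.

\begin{lemma}\label{lem.avoid}
The image $\per(\cU)$ is disjoint from $\cH/\Gamma$.
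\end{lemma}

\begin{proof}
If $\per(R)\in\cH/\Gamma$, then $X_R$ is neither smooth nor a surface with a single
node, by Proposition~\ref{prop.roots}. Such $R$ form a set of codimension at least
two. Indeed, a general section through a node of $\frakG$ has exactly one singular
point, a node, by Bertini's theorem. If the dual variety of $\frakG$ is a
hypersurface, the same holds for a general tangent section, by biduality. On the
other hand, the preimage of $\cH/\Gamma$ is given locally, after a finite base change,
by one equation. So it is empty.
\end{proof}

\section{Six modular forms of weight one}\label{s.forms}
In this section, we construct a candidate for the inverse of the period map. A
\emph{modular form of weight $k$} is a $\Gamma$-invariant meromorphic function on
$\cA$, homogeneous of degree $-k$.

\subsection{The additive lift}
Put $\ee(z)=e^{2\pi iz}$ and $q=\ee(\tau)$. Let $\fe_\mu$, $\mu\in\discr T$, be the
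basis of $\C[\discr T]$. The Weil representation is given on the standard generators
$\sS,\sT$ of $\mathrm{Mp}_2(\Z)$ by
\[
\rho(\sT)\fe_\mu=\ee(\mu^2/2)\,\fe_\mu,\qquad
\rho(\sS)^{-1}\fe_\mu=\frac{\ee(-3/8)}{16}\sum_\nu\ee(\mu\cdot\nu)\,\fe_\nu.
\]
The action in weight $-\frac12$ is
\[
(F|\sT)(\tau)=\rho(\sT)^{-1}F(\tau+1),\qquad
(F|\sS)(\tau)=\tau^{1/2}\rho(\sS)^{-1}F(-1/\tau).
\]
The following is the case $m^+=1$ of \cite[Theorem 14.3]{Borcherds}; the polar part
is given by \cite[Theorem 6.2]{Borcherds}.

\begin{theorem}[Borcherds]\label{th.B}
Let $F=\sum c_\mu(n)q^n\fe_\mu$ be holomorphic on the upper half-plane, meromorphic
at the cusp, and invariant under this action. Its regularized theta lift is a modular
form of weight one. Near any $\omega_0\in\cA$, the lift differs by a holomorphic
function from
\[
C_0\sum_{0\ne t\in T^\vee,\ t\cdot\omega_0=0}\frac{c_t(t^2/2)}{t\cdot\omega},
\]
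where $C_0\ne0$ is an absolute constant.
\end{theorem}

\subsection{The input}
Let $\chi_4=\bigl(\frac{-4}{\cdot}\bigr)$ and $\chi_8=\bigl(\frac8\cdot\bigr)$. Put
\[
\theta=\sum_{n\in\Z}(-1)^nq^{n^2},\qquad
\phi=\sum_{n>0}\chi_8(n)q^{n^2/8},\qquad
\psi=\sum_{n>0\text{ odd}}q^{n^2/16}.
\]
For odd $l$, let $\psi_l$ be the sum of $q^{n^2/32}$ over all $n>0$ with
$n\equiv\pm l\bmod8$. For a series $h$ and a class $\mu$, let $[h]_\mu$ be the sum of
the terms of $h$ with exponents in $\mu^2/2+\Z$. For $\xi\in\{\xi_1,\dots,\xi_6\}$,
define
\begin{align*}
A_\xi&=\fe_{\xi+4\gamma}-\fe_{\xi-4\gamma},\qquad
B_\xi=\fe_{\xi+2\gamma}+\fe_{\xi+6\gamma}-\fe_{\xi-2\gamma}-\fe_{\xi-6\gamma},\\
F_\xi&=4\,\frac{\theta(2\tau)A_\xi-\phi(\tau)B_\xi}{\theta(\tau)^2}
+\sum_{\mu}\ee(\eta\cdot\xi)\chi_4(l)\Bigl[\frac{\psi_l}{\psi^2}\Bigr]_\mu\fe_\mu.
\end{align*}
Here and in the next proof, the sums are over $\mu=\eta+l\gamma$ with $\eta\in\cE$ and
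$l\in\Z/16$ odd. The proof uses the usual induction from $\Gamma_0(2)$,
cf.~\cite{Scheithauer}.

\begin{proposition}\label{prop.F}
The function $F_\xi$ satisfies the hypotheses of Theorem~\ref{th.B}. Its terms with
negative exponent are $\ee(\eta\cdot\xi)\chi_4(l)q^{-3/32}\fe_\mu$, where $\mu$ runs
over the classes of square $-\frac3{16}$.
\end{proposition}

\begin{proof}
The theta constants $\theta$ and $\psi$ have no zeros on the upper half-plane. Let
$F'$ be the first summand of $F_\xi$. Its exponents show that $F'|\sT=F'$. The
element $\sS^2$ acts by $\fe_\mu\mapsto-\fe_{-\mu}$, so it also fixes $F'$. Poisson
summation gives
\begin{gather*}
\theta(-1/\tau)=\sqrt{2\tau/i}\;\psi,\qquad
\theta(-2/\tau)=\sqrt{\tau/i}\,(\psi_1+\psi_3),\\
\phi(-1/\tau)=\sqrt{\tau/(2i)}\,(\psi_1-\psi_3).
\end{gather*}
From $\gamma^2=-\frac3{16}$ we get
\begin{align*}
\rho(\sS)^{-1}A_\xi&=\tfrac18\ee(-\tfrac18)\sum\ee(\eta\cdot\xi)\chi_4(l)\,\fe_\mu,\\
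\rho(\sS)^{-1}B_\xi&=-\tfrac{\sqrt2}8\ee(-\tfrac18)\sum\ee(\eta\cdot\xi)\chi_4(l)\chi_8(l)\,\fe_\mu.
\end{align*}
Since $(\psi_1+\psi_3)+\chi_8(l)(\psi_1-\psi_3)=2\psi_l$, it follows that
\[
F'|\sS=\frac12\sum\ee(\eta\cdot\xi)\chi_4(l)\frac{\psi_l}{\psi^2}\,\fe_\mu.
\]
The exponents of $\psi_l/\psi^2$ are congruent to
$\frac{l^2}{32}-\frac18\equiv\frac{\mu^2}2$ modulo $\frac12$. Hence $\sT^2$ fixes
$F'|\sS$, and $F_\xi=F'+F'|\sS+F'|\sS\sT$. The elements $\sT$, $\sS^2$,
$\sS\sT^2\sS^{-1}$ fix $F'$ and generate the preimage of $\Gamma_0(2)$, whose cosets are
represented by $1,\sS,\sS\sT$. So $F_\xi$ is invariant. The only negative exponent in
the series involved is the leading one of $\psi_1/\psi^2=q^{-3/32}+\cdots$.
\end{proof}

Let $\Psi_r$ be the lift of $F_{\xi_r}$, and put
\begin{equation}\label{eq.Psi}
\Psi=\Psi_1x_1+\Psi_2x_2+\Psi_3x_3-\Psi_4y_1-\Psi_5y_2-\Psi_6y_3.
\end{equation}

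\begin{corollary}\label{cor.res}
The $V^\vee$-valued form $\Psi$ is holomorphic off $\cH$. It has simple poles along
the sixteen components of $\cH/\Gamma$, and the residues are nonzero constant
multiples of the sixteen forms $u_i-v_j$, one for each component. In particular,
$\Psi_1,\dots,\Psi_6$ are linearly independent.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem.H}(2), only one pair $\pm t$ contributes to the polar part at a
point of $\cH$, and the two contributions are equal. If $t$ has class $\eta+l\gamma$,
the residues of the $\Psi_r$ are proportional to the signs $\ee(\eta\cdot\xi_r)$. As
$\eta$ runs over $\cE$, we obtain each sextuple of signs in which both triples have
product $1$. These are the coefficients of the forms $u_i-v_j$, which span~$V^\vee$.
\end{proof}

\section{The Picard lattice of an arbitrary section}\label{s.main}

\begin{theorem}\label{th.main}
The period map is an isomorphism
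\[
\per\colon\cU\longrightarrow(\cA\smallsetminus\cH)/\Gamma.
\]
Moreover, the following statements hold.
\begin{enumerate}
\item Its inverse is $\Phi=g^{-1}\circ\Psi$ for some $g\in\mathrm{GL}(V^\vee)$. The
ring of modular forms with poles on $\cH$ is the polynomial ring
$\C[\Psi_1,\dots,\Psi_6]$.
\item If $\per(R)=\Gamma\omega$, then $X_R$ is smooth if and only if
$t\cdot\omega\ne0$ for all $t\in\Delta$.
\item If $\per(R)=\Gamma\omega$, the transcendental lattice of the minimal resolution
of $X_R$ is the smallest primitive sublattice $T_\omega\subset T$ with
$\omega\in T_\omega\otimes\C$, and its Picard lattice is
$T_\omega^\perp\subset\Lambda$.
\end{enumerate}
\end{theorem}

By Proposition~\ref{prop.g} below, $g$ is a scalar multiple of a symmetry of~$\frakG$.
Thus the surface with period $\omega$ is cut out by the hyperplane $\Psi(\omega)=0$.

\begin{proof}
By Lemma~\ref{lem.avoid}, the map $g=\Psi\circ\per\colon\cU\to V^\vee$ is holomorphic.
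It is homogeneous of degree one and $\cB$ has codimension three, so $g$ is linear by
Hartogs' theorem. The $\Psi_r$ are linearly independent on the open set given by
Lemma~\ref{lem.inj}, so $g$ is invertible. Put $\Phi=g^{-1}\circ\Psi$. Then
$\Phi\circ\per$ is the identity of $\cU$.

The space $Z=(\cA\smallsetminus\cH)/\Gamma$ is normal and connected. So is
$Z'=\Phi^{-1}(\cU)\subset Z$, being the complement of a proper analytic subset. The map
$\per\circ\,\Phi\colon Z'\to Z$ is the identity on $\per(\cU)$, which contains a nonempty
open set. Hence it is the identity on~$Z'$.

It remains to show that $Z'=Z$. The function $v(R)=\per(R)\cdot\overline{\per(R)}$ is
positive and continuous on $\cU$. By Proposition~\ref{prop.sing} and
Lemma~\ref{lem.limit}(2), it tends to infinity at every nonzero point of $\cB$. So it
has a positive lower bound on the unit sphere. As $v(\lambda R)=|\lambda|^{-2}v(R)$, it
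tends to infinity at the origin as well. Now let $\omega\in Z$, and choose
$\omega_n\in Z'$ converging to it. Then $\Phi(\omega_n)\to\Phi(\omega)$, and
$v(\Phi(\omega_n))=\omega_n\cdot\bar\omega_n$ is bounded. Therefore
$\Phi(\omega)\in\cU$.

A modular form of weight $k$ with poles on $\cH$ pulls back to a holomorphic function
on $\cU$, homogeneous of degree $k$. By Hartogs' theorem this is a polynomial, which
proves (1). The surface $X_R$ is smooth if and only if $H$ is orthogonal to no root in
the Picard lattice of its resolution. So (2) follows from
Proposition~\ref{prop.roots}. Statement (3) is the Lefschetz theorem on $(1,1)$-classes.
\end{proof}

\begin{corollary}\label{cor.lattices}
A lattice $T'$ of signature $(2,n)$ is the transcendental lattice of a Humbert sextic
if and only if it has a primitive embedding into $T$ whose image is orthogonal to no
vector of $\Delta$. The same holds for minimal resolutions of irreducible sections,
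with $\Delta$ replaced by the set of vectors of square $-\frac3{16}$ in $T^\vee$.
\end{corollary}

\begin{proof}
A vector of $T^\vee$ is orthogonal to $\omega$ if and only if it is orthogonal to
$T_\omega$. Every primitive $T'\subset T$ of signature $(2,n)$ equals $T_\omega$ for a
very general $\omega\in\cA\cap(T'\otimes\C)$. Now apply Theorem~\ref{th.main}.
\end{proof}

For example, in the first case beyond Theorem~\ref{th.DDK} we get the following list.

\begin{corollary}
The values of $\left|\det\Pic(X)\right|$ for Humbert sextics $X$ with Picard number
$16$ are exactly the numbers $16d$ with $d\ge12$ and $d\equiv0,3,11,12\bmod16$.
\end{corollary}

\begin{proof}
Here $T'=T\cap t^\perp$, where $t\in T^\vee$ is primitive, $t^2=-d/16<0$, and no
multiple of $t$ lies in $\Delta$. We have $\left|\det T'\right|=256\,|t^2|=16d$. If $t$
has class $\eta+l\gamma$, then $d\equiv3l^2\bmod16$. This gives the congruence, and
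$d=3,11$ are excluded by~$\Delta$. Any admissible $d>12$ is realized by
$t=l\gamma+\frac12(e+jf)$ with $d=3l^2-16j$. For $d=12$, take
$t=6\gamma+\alpha_1+e+2f$. It lies in $T+2T^\vee$, and it is primitive because
$t\cdot\alpha_2=1$.
\end{proof}

\section{The sixteen divisors}\label{s.boundary}
In this section, we find the surfaces whose periods lie on $\cH$. We then use them to
normalize the inverse period map and to locate the desmic quartics.

\subsection{Limit surfaces}\label{s.limit}
Write
\[
u=(\alpha+u_1',\alpha+u_2',\alpha+u_3',-3\alpha),\qquad
v=(\beta+v_1',\beta+v_2',\beta+v_3',-3\beta),
\]
with $p_1(u')=p_1(v')=0$. Put $w=\alpha+\beta$ and $d=\alpha-\beta=\frac13(v_4-u_4)$.
Let $f_k=p_k(u')-p_k(v')$ and $h=p_2(u')+p_2(v')$. Then
\[
Q=f_2+12wd,\qquad C-\tfrac32wQ=f_3-36w^2d+\tfrac32dh-6d^3.
\]
For a linear form $\ell(u',v')$ and constants $\kappa$ and $\varepsilon\ne0$, consider
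\begin{equation}\label{eq.R}
R=\varepsilon^{-1}d-\varepsilon\ell-\varepsilon^2\kappa w.
\end{equation}
Put $W=\varepsilon w$ and $\lambda=\ell+\kappa W$. On $\{R=0\}$ we have
$d=\varepsilon^2\lambda$, so in the coordinates $(u',v',W)$ the surface $X_R$ is
\begin{equation}\label{eq.family}
f_2+12\varepsilon W\lambda=0,\qquad
f_3-36W^2\lambda+\tfrac32\varepsilon^2\lambda h-6\varepsilon^6\lambda^3=0.
\end{equation}
The substitution $(w,d)\mapsto(W,R)$ has Jacobian $1$. Hence $\omega_R$ is the residue
form of \eqref{eq.family} for a fixed volume form. At $\varepsilon=0$ we obtain the
sextic surface
\begin{equation}\label{eq.Y}
Y_{\ell,\kappa}\colon\quad f_2=0,\qquad f_3=36W^2(\ell+\kappa W).
\end{equation}

The quadric $\{f_2=0\}\subset\bbP^3$ is parametrized by $u_j'=\zeta^jst+\zeta^{-j}$,
$v_j'=\zeta^js+\zeta^{-j}t$, where $\zeta=\ee(1/3)$. On it, $f_3=3(s^3-1)(t^3-1)$. So
the section $W=0$ of $Y_{\ell,\kappa}$ is a reduced union of three lines from each
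ruling. It follows that $Y_{\ell,\kappa}$ is reduced, and Lemma~\ref{lem.limit} applies
to the family~\eqref{eq.family}. The nine intersection points of the six lines are
singular on $Y_{\ell,\kappa}$.

\begin{example}\label{ex.Kummer}
Take $\kappa=0$ and $\ell=(s-s_0)(t-t_0)$, where $s_0^3\ne1$ and $t_0^3\ne1$. Away from
the vertex of the cone $\{f_2=0\}$, the surface is
\[
(s^3-1)(t^3-1)=12W^2(s-s_0)(t-t_0),
\]
and its only singularities are nine nodes. The vertex is an isolated hypersurface
singularity with quadratic part $f_2|_{\ell=0}$ of rank two, so it is of type $A_n$.
The surface is birational to the double cover of $\bbP^1\times\bbP^1$ branched along
four lines from each ruling. Thus its minimal resolution is the Kummer surface of
$E_{s_0}\times E_{t_0}$, where $E_{s_0}$ is the elliptic curve $y^2=(s^3-1)(s-s_0)$.
\end{example}

\begin{theorem}\label{th.boundary}
The K3 surfaces with periods on $\cH$ are exactly the minimal resolutions of those
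surfaces $Y_{\ell,\kappa}$ that have at worst rational double points.
\end{theorem}

\begin{proof}
Let $O\subset\C^5$ be the open set of such $(\ell,\kappa)$; it is nonempty by
Example~\ref{ex.Kummer}. By Lemma~\ref{lem.limit}, the period map of \eqref{eq.family}
extends over $\{0\}\times O$. Near a point of this set, after a finite base change, it
lifts to a map $p$ into $\cA$. By Theorem~\ref{th.main}, $\Phi\circ p$ is given
by~\eqref{eq.R}, which has a pole at $\varepsilon=0$. Hence $p$ maps
$\{\varepsilon=0\}$ into a hyperplane $t^\perp\subset\cH$. By Corollary~\ref{cor.res},
the residue of $\Phi$ along $t^\perp$ is a multiple of $d$, and $t\cdot p$ is
$\varepsilon$ times a unit.

We claim that $p$ has discrete fibers on $\{\varepsilon=0\}$. Otherwise the Torelli
theorem gives a nonconstant arc in $O$ along which the period is constant and the
surfaces are projectively equivalent. Shrinking the arc, we can choose the equivalences
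continuously, starting with the identity. They preserve the cone $\{f_2=0\}$, which is
the only quadric containing the surfaces. By continuity, they fix the nine singular
points on $W=0$. So they fix this hyperplane pointwise, they fix the vertex, and they
have the form $W\mapsto cW$. This substitution replaces $(\ell,\kappa)$ with
$(c^2\ell,c^3\kappa)$ and divides the period by $c$. Hence $c=1$, a contradiction. As
$\dim t^\perp=5$, the image of $\{\varepsilon=0\}$ contains an open subset of $t^\perp$.

Write $\Phi=\Phi_dd+\Phi'+\Phi_ww$, where $\Phi'$ takes values in the linear forms in
$u',v'$. By the previous paragraph, orders along $t^\perp$ can be read off
from~\eqref{eq.R}: the form $\Phi'$ vanishes along $t^\perp$, and $\Phi_w$ vanishes to
order two. The form $\Phi_d$ has a simple pole with nonzero constant residue. Therefore
\[
\varepsilon=1/\Phi_d,\qquad\ell=-\Phi_d\Phi',\qquad\kappa=-\Phi_d^2\Phi_w
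\]
are holomorphic near \emph{every} point $\omega\in t^\perp$. Substituting these
functions into \eqref{eq.family}, we get a family over a neighborhood of $\omega$ whose
period map off $t^\perp$ is the projection to $\cA/\Gamma$. By
Lemma~\ref{lem.limit}(2), the fiber $Y_{\ell(\omega),\kappa(\omega)}$ has at worst
rational double points. By Lemma~\ref{lem.limit}(1), its period is $\omega$.

This accounts for a whole component of $\cH/\Gamma$, along which the residue of $\Phi$
is proportional to $u_4-v_4$. Permuting the coordinates, we get in the same way a
component for each $u_i-v_j$. These sixteen components are distinct, and by
Lemma~\ref{lem.H} there are no others.
\end{proof}

\begin{corollary}\label{cor.all}
The Picard lattice of a K3 surface contains $S$ as a primitive sublattice if and only
if the surface is the minimal resolution of an irreducible hyperplane section of
$\frakG$ or of a surface \eqref{eq.Y} with at worst rational double points.
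\end{corollary}

\begin{proof}
By Nikulin's theorem for $T$, a primitive embedding $S\to\Lambda$ is unique up to
isometry. After a reflection in a vector of square $2$ in $T$, if needed, the surface
has a period in $\cA$. Apply Theorems~\ref{th.main} and~\ref{th.boundary} and the
Torelli theorem. The converse is Lemma~\ref{lem.limit}(1).
\end{proof}

\begin{remark}
In \cite[\S4.2]{DDK}, membership in the Humbert family is stated for K3 surfaces with
Picard lattice $S$ and for smooth sextics with a configuration $(12_6,12_6)$ of lines.
It is derived there from the irreducibility of the moduli space. We have not used these
statements.
\end{remark}

\subsection{Back to the inverse period map}

\begin{proposition}\label{prop.g}
Up to a scalar, the map $g$ in Theorem~\ref{th.main} is induced by a projective
automorphism of~$\frakG$.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor.res} and the proof of Theorem~\ref{th.boundary}, $g$ permutes
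the sixteen points $[u_i-v_j]\in\bbP(V^\vee)$. In the basis $x_r,-y_r$, these are the
points with coordinates $\pm1$ and an even number of minus signs. The quadrics through
them are the diagonal ones of trace zero, and the vertices of those of corank one are
the six coordinate points. So, up to a scalar, $g$ is a signed permutation matrix with
an even number of minus signs. Such a matrix preserves $\frakG$ as soon as it preserves
the partition of the coordinates into the two triples $x$ and~$y$.

Let $\sigma\in\frakS_4\times\frakS_4$. By Nikulin's theorem, its action on $S$ extends
to $\Lambda$ by an isometry $\sigma_T$ of $T$ preserving $\cA$. Then
$\per(\sigma R)=\pm\sigma_T\per(R)$, so
$g\sigma g^{-1}\Psi=\pm\Psi\circ\sigma_T$. In particular, each $\Psi_r\circ\sigma_T$
lies in the span of $\Psi_1,\dots,\Psi_6$, where a form is determined by its residues.
The residue of $\Psi_r$ at $t$ is a fixed constant times
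$\ee\bigl(t\cdot(\xi_r+4\gamma)\bigr)$. The classes $\xi_r\pm4\gamma$ are the isotropic
elements of order four in $\discr T$. Two of them with distinct indices belong to the
same triple if and only if they are not orthogonal. Hence $\sigma_T$ permutes the forms
$\pm\Psi_r$ and preserves their partition into triples.

So $\frakS_4\times\frakS_4$ preserves the image of the partition $\{x,y\}$ under
$g^{-1}$. This group permutes the six axes as $\frakS_3\times\frakS_3$, which preserves
only one partition into triples. Therefore $g$ preserves $\{x,y\}$.
\end{proof}

\subsection{Desmic quartics}
An irreducible member of the pencil spanned by three desmic tetrahedra is birational to
the Kummer surface of $E\times E$ for an elliptic curve $E$, see \cite{Humbert,DK}. If
$E$ has no complex multiplication, the transcendental lattice is $U(2)\oplus\la4\ra$.

\begin{theorem}\label{th.desmic}
Every desmic quartic is birational to a limit of Humbert sextics, namely, to a surface
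of Example~\ref{ex.Kummer} with $s_0=t_0$. If $E$ has no complex multiplication, the
quartic is not birational to any irreducible hyperplane section of~$\frakG$.
\end{theorem}

\begin{proof}
Every elliptic curve is isomorphic to some $E_{s_0}$, which proves the first claim. For
the second, let $M\cong U(2)\oplus\la4\ra$ be a primitive sublattice of $T$. Let $K$ be
$T^\vee\cap M^\perp$ with the sign of the form reversed. It is positive definite of rank
four and dual to the projection of $T$, so $\det K=16/256=\frac1{16}$. By
Corollary~\ref{cor.lattices}, it suffices to show that $K$ represents $\frac3{16}$.

Suppose that it does not. Then its nonzero norms are $\frac{11}{16}$, $\frac34$, or at
least $1$. Let $t_1,\dots,t_4$ realize the successive minima. By Minkowski's inequality,
with the Hermite constant $\sqrt2$ in rank four (see~\cite{Martinet}), we have
$\prod t_i^2\le4\det K=\frac14$. This forces $t_1^2=t_2^2=t_3^2=\frac{11}{16}$ and
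$t_4^2\in\{\frac{11}{16},\frac34\}$. The inequality is then strict, so Hadamard's
inequality shows that the $t_i$ form a basis of $K$. Minimality gives
$|t_i\cdot t_j|\le\frac{11}{32}$ for $i\ne j$.

Choose the signs so that the coefficient of $\gamma$ in the class of $t_i$ is
$3\bmod8$ if $t_i^2=\frac{11}{16}$, and $6\bmod8$ if $t_i^2=\frac34$. This determines the
products modulo $\frac12$. The product of two of the vectors of norm $\frac{11}{16}$ is
$\frac3{16}$ or $-\frac5{16}$; join them by an edge in the latter case. The resulting
graph has no triangle, since the sum of its three vertices would have norm
$\frac3{16}$. If $t_4^2=\frac34$, then $t_i\cdot t_4=-\frac18$ for $i\le3$. So the graph
determines the Gram matrix, and $64\det K$ takes the following values ($P_n$ is a path
with $n$ vertices, and isolated vertices are omitted):
\[
\begin{array}{c|ccccccc}
&\varnothing&P_2&P_3&2P_2&P_4&K(1,3)&K(2,2)\\\hline
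t_4^2=11/16&10&6&5&0&5&7&6\\
t_4^2=3/4&12&8&8&&&&
\end{array}
\]
The required value $4$ does not occur, a contradiction.
\end{proof}

\end{document}
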